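\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{eg*}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\leg}{leg}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\pp}{\mathsf{p}}

\begin{document}

\title{The exact range of the Rouquier block formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20C08; Secondary: 17B37, 20G43}

\begin{abstract}
In a Rouquier block, the canonical basis of the Fock space of $U_v(\widehat{\mathfrak{sl}}_e)$ is given by a formula in Littlewood--Richardson coefficients. Tan proved that this formula persists for partitions with arbitrary $e$-core and `locally small' $e$-quotient. We determine all partitions for which it holds. In each characteristic, we also determine exactly which columns of the decomposition matrix of the $q$-Schur algebra it computes. Finally, we compute the columns labelled by Tan's partitions in every characteristic, in terms of decomposition numbers of smaller classical Schur algebras.
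\end{abstract}
\maketitle

\section{Introduction}

Leclerc and Miyachi \cite{LM} and Chuang and Tan \cite{CT1} found that the $v$-decomposition numbers of a Rouquier block have the form
\begin{equation}\label{E:formula}
d_{\lambda\mu}(v)=C_{\lambda\mu}\,v^{\delta(\lambda,\mu)},
\end{equation}
where $C_{\lambda\mu}$ is a sum of products of Littlewood--Richardson coefficients attached to the $e$-quotients of $\lambda$ and $\mu$. The $C_{\lambda\mu}$ are also the decomposition numbers of the block when the characteristic $l$ exceeds its weight \cite{CT2,JLM}. The right-hand side of \eqref{E:formula} makes sense in every block. Tan \cite{Tan} attached to each $e$-core $\kappa$ a set $\mathcal P^*_\kappa$ of partitions $\mu$ for which \eqref{E:formula} holds for all $\lambda$. He also showed that, for these $\mu$, the $C_{\lambda\mu}$ are decomposition numbers of the $q$-Schur algebra if $l$ exceeds the size of each component of the $e$-quotient of $\mu$.

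His theorem leaves three questions open.
\begin{itemize}
\item For which $\mu$, exactly, does \eqref{E:formula} hold for all $\lambda$?
\item For which $\mu$ and $l$, exactly, are the $C_{\lambda\mu}$ the decomposition numbers?
\item What are the decomposition numbers for $\mu\in\mathcal P^*_\kappa$ when $l$ is small?
\end{itemize}
Theorem \ref{T:main} answers all three. The answer to the first is an explicit class of partitions, which we call \emph{admissible}. It exceeds $\mathcal P^*_\kappa$ in two ways. First, the sizes of the components of the $e$-quotient are irrelevant: the inequalities involve only first rows and first two columns. Thus a single core can carry infinitely many admissible partitions, whereas $\mathcal P^*_\kappa$ is finite. Second, the proof in \cite{Tan} needs the runners of the abacus to be separated from one another in every term of the formula, and this is not necessary. The exceptions come from rectangular components of a critical shape. Most of our work goes into showing that there are no others. For the second question, one adds Carter's hook length condition on the non-critical components.

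The form of the answer to the third question is due to Turner \cite[Theorem 132, Corollary 134]{Turner}, who obtained it for Rouquier blocks of symmetric groups; see \cite{EK} and \cite[Remark 7.57]{KM} for Hecke algebras. For Rouquier blocks of $q$-Schur algebras the problem is discussed in \cite{JLM}, and the answer is the one predicted by \cite[Conjecture 7.58]{KM}. We prove the version we need by adapting Turner's use of Ringel duality and adjustment algebras, and then carry it to other blocks.

Other explicit families of columns outside Rouquier blocks were found by Chuang, Miyachi and Tan \cite{CMT} and by Hemmer and Turek \cite{HT}. Those columns are multiplicity-free and are described by different formulas. Moving between blocks by interchanging runners goes back to Scopes \cite{Scopes}, and is applied to individual modules in \cite{Fayers,Tan}. The link between rectangular Schur functions and distinguished vectors of the basic representation is known from work on its homogeneous realisation; see \cite{IMNY} and the references there. Adding an empty runner is a device of James and Mathas \cite{JM}.

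Section 2 collects the results we quote, and section 3 states the main theorem. In section 4 we prove \eqref{E:formula} for admissible partitions, and in section 5 we prove the converse. Section 6 treats positive characteristic.

\section{Preliminaries}

Throughout, $e\ge2$ is a fixed integer.

\subsection{Partitions}
We write $\lambda'$, $|\lambda|$ and $\ell(\lambda)$ for the conjugate, size and length of a partition, $\trianglelefteq$ for the dominance order on partitions of equal size, and $c^\lambda_{\alpha\beta}$ for Littlewood--Richardson coefficients. The partition $\alpha\cup\beta$ has the parts of $\alpha$ together with those of $\beta$. If $c^\lambda_{\alpha\beta}\neq0$ then $\alpha\cup\beta\trianglelefteq\lambda\trianglelefteq\alpha+\beta$, and both extremes occur. For a rectangle $\lambda$, the coefficient $c^\lambda_{\alpha\beta}$ is $1$ if $\alpha$ and $\beta$ are complementary in $\lambda$, and $0$ otherwise.

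It is convenient to allow real positions on the abacus. An \emph{abacus} is a family of real numbers $b_k$, pairwise incongruent modulo $e$ and indexed by a finite interval of integers. \emph{Runner $k$} is the set $b_k+e\mathbb Z$. A tuple of partitions $\lambda=(\lambda^k)_k$ is displayed by placing \emph{beads} at the positions $b_k+(\lambda^k_i-i)e$, $i\geq1$. The other positions on the runners are \emph{gaps}. On runner $k$, the last bead is at $b_k+(\lambda^k_1-1)e$ and the first gap is at $b_k-\ell(\lambda^k)e$. The node $(i,j)$ of $\lambda^k$ has \emph{position} $x=b_k+(j-i)e$, and adding it moves a bead from $x-e$ to $x$. We write $\lambda+x$ and $\lambda-x$ for the results of adding and removing a node at position $x$.

An \emph{inversion} of $\lambda$ consists of a bead $x$ on a runner $i$ and a gap $y$ on a runner $j$, with $i<j$ and $x>y$. Let $\inv(\lambda)$ be the number of inversions. Put
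$$\hgt(\lambda)=\sum_k k|\lambda^k|,\qquad d_k=\lfloor (b_k-b_{k-1})/e\rfloor .$$

The $\beta$-set of a partition $\lambda$ is $\{\lambda_i-i\mid i\geq1\}$. The abacus of an $e$-core $\kappa$ is $b_0<b_1<\dots<b_{e-1}$, where the $b_k$ are the least integers in their residue classes outside the $\beta$-set of $\kappa$. The $\beta$-set of a partition with $e$-core $\kappa$ is the display of a unique tuple $(\lambda^0,\dots,\lambda^{e-1})$, its \emph{$e$-quotient}, with which we identify it. Our numbering of the runners follows the order $\prec$ of \cite{Tan}, and after this renumbering the $d_k$ are those of \cite{Tan}.

\subsection{The Fock space representation}
The Fock space has the partitions as a basis over $\mathbb C(v)$. The generator $e_i$ moves a bead from a position $x\equiv i\pmod e$ to a gap at $x-1$, and $f_i$ does the reverse, with the powers of $v$ given in \cite[\S2.2]{Tan}. We need one case. Suppose that $f_i$ can move no bead of $\lambda$, and that $e_i$ can move exactly the beads $x_1<\dots<x_N$. Then
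\begin{equation}\label{E:sl2}
e_i^{(n)}\lambda=\sum_{|S|=n}v^{\#\{(s,s')\,\mid\, s\in S,\ s'\notin S,\ s'<s\}}\lambda_S,\qquad
f_i^{(n)}e_i^{(n)}\lambda=\begin{bmatrix}N\\ n\end{bmatrix}_v\lambda,
\end{equation}
where $S\subseteq\{1,\dots,N\}$ and $\lambda_S$ is obtained by moving the beads $x_s$, $s\in S$.

The bar involution of \cite{LT} commutes with all $e_i^{(n)}$ and $f_i^{(n)}$. The canonical basis vector $G(\mu)=\sum_\lambda d_{\lambda\mu}(v)\lambda$ is the unique bar-invariant vector in $\mu+\sum_\lambda v\mathbb Z[v]\lambda$.

\subsection{$q$-Schur algebras}\label{S:Schur}
Let $\mathbb F$ be a field of characteristic $l\geq0$, and let $q\in\mathbb F^*$ have quantum characteristic $e$. We denote by $\Delta^\lambda$ and $L^\lambda$ the Weyl and simple modules of $\mathcal S_{\mathbb F,q}(n,n)$ of highest weight $\lambda'$. Put $d^l_{\lambda\mu}=[\Delta^\lambda:L^\mu]$, which vanishes unless $\lambda\trianglelefteq\mu$. The same numbers for the classical Schur algebra over $\mathbb F$ are written $\bar d^{\,l}_{\lambda\mu}$.

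Let $P^\mu_l=\sum_\lambda d^l_{\lambda\mu}\lambda$, which records the Weyl factors of the projective cover of $L^\mu$. Call a sum of such vectors \emph{$l$-projective}. We use the following standard facts.

\begin{enumerate}
\item[(F1)] $d^0_{\lambda\mu}=d_{\lambda\mu}(1)$ \cite{VV}.
\item[(F2)] $P_l^\mu$ is $P_0^\mu$ plus a sum of vectors $P_0^\nu$ with $\nu\vartriangleleft\mu$; the coefficients form the adjustment matrix \cite[Chapter 6]{Mathas}. Hence, if $\sum m_\nu P_0^\nu$ is $l$-projective and $\mu$ is lexicographically largest with $m_\mu\neq0$, then each $P_0^\nu$ occurs at most $m_\nu$ times in $P_l^\mu$.
\item[(F3)] At $v=1$, the operators $e_i^{(n)}$ and $f_i^{(n)}$ preserve $l$-projective vectors, since they come from $i$-restriction and $i$-induction (see \cite[\S2.3]{Tan}).
\item[(F4)] (Steinberg's theorem, \cite[\S\S3.1--3.2]{Donkin}.) Write $\mu=\rho\cup\pi^e$, where $\rho$ is $e$-regular and $\pi^e$ repeats each part of $\pi$ exactly $e$ times. Then $L^\mu$ is the tensor product of $L^\rho$ and the Frobenius twist of the classical simple module of highest weight $\pi'$. Moreover, $L^\rho$ is absolutely simple over the Frobenius kernel.
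\item[(F5)] (Row removal, \cite[\S4.2]{Donkin}.) If the first $m$ rows of $\lambda$ and of $\mu$ have the same total size, then $d^l_{\lambda\mu}$ is the product of the decomposition numbers for the first $m$ rows and for the remaining rows.
\item[(F6)] The classical Schur algebra $\mathcal S(w,w)$ is its own Ringel dual, the labels being matched by conjugation \cite[\S4.1]{Donkin}.
\end{enumerate}

For $l>0$, call a partition $\alpha$ \emph{$l$-Carter} if the $l$-adic valuation of its hook lengths is constant along each row. This holds exactly when the classical Weyl module of highest weight $\alpha$ is simple \cite[5.39]{Mathas}, that is, tilting. So (F6) gives
\begin{equation}\label{E:Carter}
\bar d^{\,l}_{\beta\alpha}=0\text{ for all }\beta\neq\alpha\iff\alpha\text{ is $l$-Carter}.
\end{equation}

\subsection{The Jantzen sum formula}
If $\sigma$ is obtained from $\lambda$ by moving a bead from $x$ to $x-ne$, let $\leg(\lambda,\sigma)$ be the number of beads strictly between these positions. We use the sum formula only through the following consequence.

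\begin{thm}[{see \cite[5.32]{Mathas}, \cite[Theorem 2.6]{Tan}}]\label{T:Jantzen}
If $d^0_{\lambda\mu}=0$, then
$$\sum(-1)^{\leg(\lambda,\sigma)+\leg(\tau,\sigma)}d^0_{\tau\mu}=0.$$
The sum is over the pairs $(\sigma,\tau)$ for which there are $n\geq1$ and $x<y$ such that $\sigma$ arises from $\lambda$ by moving a bead from $x$ to $x-ne$, and from $\tau$ by moving a bead from $y$ to $y-ne$.
\end{thm}

\section{Setup}

For tuples $\lambda,\mu$ on the same abacus, put $\delta(\lambda,\mu)=\hgt(\mu)-\hgt(\lambda)$ and
\begin{equation}\label{E:C}
C_{\lambda\mu}=\sum\prod_k c^{\lambda^k}_{\alpha^k\beta^k}\,c^{\mu^k}_{(\beta^{k-1})'\alpha^k}.
\end{equation}
The sum is over all partitions $\alpha^k$ and $\beta^k$, with $\beta^k=\emptyset$ unless both $k$ and $k+1$ index runners. For partitions with different $e$-cores, $C_{\lambda\mu}=0$. Let
$$H(\mu)=\sum_\lambda C_{\lambda\mu}v^{\delta(\lambda,\mu)}\lambda,\qquad \supp(\mu)=\{\lambda\mid C_{\lambda\mu}\neq0\}.$$
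A non-zero term of \eqref{E:C} has $\delta(\lambda,\mu)=\sum|\beta^k|$. Therefore $H(\mu)\in\mu+\sum v\mathbb Z[v]\lambda$.

Read $\mu^k$ as $\emptyset$ when $k$ does not index a runner, and define
\begin{gather*}
r_k=\mu^k_1,\qquad c_k=(\mu^k)'_1,\qquad g_k=(\mu^k)'_1+(\mu^k)'_2,\\
L_k=b_k-(c_k+r_{k+1})e,\qquad R_k=b_k+(r_k+c_{k+1})e .
\end{gather*}

\begin{lem}\label{L:range}
As $\lambda$ runs over $\supp(\mu)$, the least position of a gap on runner $k$ is $L_k$, and the greatest position of a bead is $R_k-e$. Moreover, $\lambda^{k-1}_1+\ell(\lambda^k)\le r_{k-1}+g_k+r_{k+1}$.
\end{lem}

\begin{proof}
In a non-zero term of \eqref{E:C} we have $\alpha^k\subseteq\mu^k$ and $\beta^k\subseteq(\mu^{k+1})'$, and equality can hold in both at once. This gives the first statement. For the second, $\beta^{k-1}\cup(\alpha^k)'\trianglelefteq(\mu^k)'$ implies $\beta^{k-1}_1+\ell(\alpha^k)\le g_k$.
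\end{proof}

Join $k-1$ to $k$ whenever both index runners and $\mu^k\neq\emptyset$. The connected components are intervals, which we call the \emph{clusters} of $\mu$. The vector $H(\mu)$ is the tensor product of the corresponding vectors for the clusters.

Call $k$ \emph{critical} if $k-1$ indexes a runner, $\mu^{k-1}=\mu^{k+1}=\emptyset$, and $\mu^k$ is a non-empty rectangle $(r^c)$ with $c=r+d_k$. In this case $L_k-L_{k-1}$ lies in $(0,e)$; we call it the \emph{width} of $k$. \emph{Row $u$} of $k$ is the interval $[L_{k-1}+ue,\,L_k+ue]$. Put $N=r+c$, so that $R_{k-1}$ and $R_k$ are the ends of row $N$. By the rule for rectangles, the factor of $H(\mu)$ for the cluster $\{k-1,k\}$ has the following description.
\begin{equation}\label{E:rect}
\parbox{0.86\textwidth}{Both runners are full in rows $u<0$ and empty in rows $u\geq N$. Each of the rows $0,\dots,N-1$ has one bead on these two runners, and $r$ of these beads lie on runner $k-1$. Every such arrangement occurs, with coefficient $v^{|\lambda^{k-1}|}$.}
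\end{equation}

When $\mu^k\neq\emptyset$, define the \emph{zone} $Z_k$ as follows. If $k$ is critical, $Z_k$ is the union of its rows $1,\dots,N-1$. Otherwise it is the open interval
$$Z_k=\bigl(b_{k-1}-(r_k-1)e,\ b_k+(r_k-1)e\bigr),$$
where $b_{k-1}=-\infty$ if $k-1$ does not index a runner.

\begin{Def}
A partition $\mu$, displayed on the abacus of its $e$-core, is \emph{admissible} if the following hold for every $k$ with $\mu^k\neq\emptyset$.
\begin{enumerate}
\item[(A1)] If $k\geq1$, then $k$ is critical or $r_{k-1}+g_k+r_{k+1}\le d_k+1$.
\item[(A2)] If runner $j$ is not in the cluster of $k$, then $L_j\notin Z_k$ and $R_j\notin Z_k$.
\end{enumerate}
For $\nu$ with the same $e$-core as $\mu$, let
$$a^l_{\nu\mu}=\prod_{k\text{ critical}}\delta_{\nu^k\mu^k}\prod_{k\text{ not critical}}\bar d^{\,l}_{\nu^k\mu^k},$$
where `critical' refers to $\mu$, and $\bar d^{\,l}_{\alpha\beta}=0$ if $|\alpha|\neq|\beta|$. We say that $\mu$ is \emph{$l$-admissible} if (A1) and (A2) hold when each $g_k$, and each $c_k$ in the definitions of the $L_j$ and $R_j$, is replaced by its maximum over the $\nu$ with $a^l_{\nu\mu}\neq0$. Thus $0$-admissible means admissible.
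\end{Def}

\begin{thm}\label{T:main}
Let $\mu$ be any partition.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\mu$ is admissible;
\item $d_{\lambda\mu}(v)=C_{\lambda\mu}v^{\delta(\lambda,\mu)}$ for all $\lambda$;
\item $d^0_{\lambda\mu}=C_{\lambda\mu}$ for all $\lambda$.
\end{enumerate}
\item Let $l>0$. Then $d^l_{\lambda\mu}=C_{\lambda\mu}$ for all $\lambda$ if and only if $\mu$ is admissible and $\mu^k$ is $l$-Carter for every non-critical $k$.
\item If $\mu$ is $l$-admissible, then $d^l_{\lambda\mu}=\sum_\nu C_{\lambda\nu}\,a^l_{\nu\mu}$ for all $\lambda$.
\end{enumerate}
\end{thm}

\begin{eg*}
For $e=2$, a partition is admissible if and only if either $r_0+g_1\le d_1+1$, or $\mu^0=\emptyset$ and $\mu^1=(r^{r+d_1})$ for some $r\geq1$.

The partition $(2w+1)$ has $d_1=1$ and $2$-quotient $(\emptyset,(w))$. It is admissible for all $w$, but lies in $\mathcal P^*_{(1)}$ only for $w\le2$.

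The partition $(4,3,1)$ has $d_1=0$ and $2$-quotient $(\emptyset,(2,2))$, so $1$ is critical. Every term of
$$G(4,3,1)=(4,3,1)+v(4,2^2)+v^2(4,2,1^2)+v^2(3^2,2)+v^3(3^2,1^2)+v^4(3,2^2,1)$$
has an inversion. By part (2), this column of the decomposition matrix is the same in every characteristic.
\end{eg*}

Assuming the theorem, we can remove the hypothesis on $l$ from \cite[Theorem 3.6(2)]{Tan}.

\begin{cor}
Every $\mu\in\mathcal P^*_\kappa$ is $l$-admissible for every $l$. Consequently, in every characteristic,
$$d^l_{\lambda\mu}=\sum_\nu C_{\lambda\nu}\prod_{k=0}^{e-1}\bar d^{\,l}_{\nu^k\mu^k},$$
where $\nu$ runs over the partitions with $e$-core $\kappa$.
\end{cor}

\begin{proof}
Membership of $\mathcal P^*_\kappa$ depends only on the sizes $|\mu^k|$, and it requires $|\mu^{k-1}|+|\mu^k|+|\mu^{k+1}|\le d_k+1$. This gives (A1). It also shows that a critical component is a single column, so that $\bar d^{\,l}_{\nu^k\mu^k}=\delta_{\nu^k\mu^k}$ for critical $k$.

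By \cite[Lemma 3.5]{Tan}, no $\lambda\in\supp(\nu)$ with $a^l_{\nu\mu}\neq0$ has an inversion. Let $\mu^k\neq\emptyset$, and let $j$ be outside the cluster of $k$. If $j>k$, some such $\lambda$ has a bead at $b_k+(r_k-1)e$ and a gap at $L_j$. So $R_j\geq L_j>b_k+(r_k-1)e$. If $j<k$, some such $\lambda$ has $\ell(\lambda^{k-1})\geq r_k$ and a bead at $R_j-e$. So $L_j\le R_j<b_{k-1}-(r_k-1)e$. This gives (A2).
\end{proof}

\begin{rem}
Parts (1) and (2) of Theorem \ref{T:main} are exact, but part (3) gives only a sufficient condition. For $e=l=2$, the partition $(7)$ is not $2$-admissible, yet the decomposition matrix of $\mathfrak S_7$ shows that it satisfies the formula of part (3).
\end{rem}

\section{Canonical basis}

This section proves that (a) implies (b) in Theorem \ref{T:main}(1), in a form which also serves for parts (2) and (3).

Fix $l\geq0$ and an $l$-admissible partition $\mu$. Let $\mathcal N=\{\nu\mid a^l_{\nu\mu}\neq0\}$ and $\Sigma=\bigcup_{\nu\in\mathcal N}\supp(\nu)$. In this section $c_k$, $g_k$, $L_k$ and $R_k$ are formed with the maxima over $\mathcal N$. Since $\nu^k\trianglelefteq\mu^k$ for $\nu\in\mathcal N$, the bounds of Lemma \ref{L:range} hold on $\Sigma$.

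If $k\geq1$ is not critical and $\mu^k\neq\emptyset$, then
\begin{equation}\label{E:ineq}
\begin{gathered}
d_k\geq1,\qquad c_k\le d_k+r_k-1,\\
R_{k-1}<b_k+(1-r_{k+1})e,\qquad L_k>b_{k-1}-e .
\end{gathered}
\end{equation}
The last two are immediate from (A1), and so are the first two when $r_k\geq2$. When $r_k=1$, equality in $c_k\le d_k+1$ would make $k$ critical, so $1\le c_k\le d_k$.

Call a cluster \emph{ordinary} if it carries a non-empty component of $\mu$ and has no critical index. For an ordinary cluster $[s,t]$, \eqref{E:ineq} shows that on its runners, throughout $\Sigma$, all beads are at positions $\le R_t-e$ and all gaps are at positions $\geq L_s$. Also $L_s+e\le b_s$ and $b_t\le R_t-e$. Apart from points on its own runners, its zones cover $(L_s+e,R_t-e)$. They cover $(-\infty,R_t-e)$ if $s=0$ and $\mu^0\neq\emptyset$.

\begin{lem}\label{L:ord}
No $\lambda\in\Sigma$ has an inversion whose two runners both belong to ordinary clusters.
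\end{lem}

\begin{proof}
Let $i<j$ lie in one ordinary cluster. If $j=i+1$, then $\lambda^i_1+\ell(\lambda^j)\le d_j+1$ by Lemma \ref{L:range}, which excludes an inversion. If $j>i+1$, then $R_i-e<b_{i+1}-e\le b_{j-1}-e<L_j$ by \eqref{E:ineq}.

Now let $[s,t]$ and $[s',t']$ be ordinary clusters with $t<s'$. It suffices to show that $R_t-e<L_{s'}$. Otherwise $R_t>L_{s'}+e$, so (A2) gives $R_t>R_{t'}-e\geq b_{t'}$. By \eqref{E:ineq},
$$b_{t-1}<b_t-e<b_{t'-1}-e<L_{t'}\le b_{t'}-e<R_t-e .$$
Thus $L_{t'}\in Z_t$, contrary to (A2).
\end{proof}

\begin{lem}\label{L:cover}
Let $k$ be critical, with $N=r_k+c_k$. Let $j\neq k-1,k$ be a runner which meets the rows of $k$, and suppose that its cluster has no critical index of smaller width than $k$. Then either $R_j$ lies in a row $u\le0$ of $k$, or $L_j$ lies in a row $u\geq N$.
\end{lem}

\begin{proof}
Suppose not. By (A2), $L_j$ lies in a row $u_0\le0$ and $R_j$ lies in a row $u_1\geq N\geq2$. In particular $L_j<L_k$ and $R_j>R_{k-1}$. Since $L_j\neq R_j$, the cluster $[s,t]$ of $j$ carries a non-empty component. Assume first that this cluster is ordinary; we use \eqref{E:ineq} repeatedly.

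Let $j>k$. If $j>s$, then $L_j>b_{j-1}-e>b_k-e\geq L_k$, which is false. So $j=s$, and
$$L_s+e<R_{k-1}<R_s=b_s+c_{s+1}e<b_{s+1}+(r_{s+1}-1)e.$$
Hence $R_{k-1}\in Z_{s+1}$, contrary to (A2).

Let $j<k$. If $j<t$, then $R_j<b_{j+1}+e<b_{k-1}+e\le R_{k-1}$, which is false. So $j=t$, and
$$b_{t-1}-(r_t-1)e<b_t-c_te=L_t<L_k<R_t-e.$$
Hence $L_k\in Z_t$, contrary to (A2).

It remains to consider the case where $t$ is critical, of width at least that of $k$. Then there is $i\in\{k-1,k\}$ such that $L_i+ue$ lies in row $u-u_0$ of $t$ for all $u$. Applying (A2) to $L_i$ and to $R_i=L_i+Ne$ forces $u_0=0$ and $u_1=N$. So $r_t+c_t=N$, and the rows $0$ of $k$ and $t$ overlap. Since $d_k,d_t\geq0$, we have $r_t\le N/2\le c_k$ and $r_k\le N/2\le c_t$. Therefore
$$b_{t-1}=L_{t-1}+r_te<L_k+c_ke=b_k,$$
and likewise $b_{k-1}<b_t$. This gives $t=k$, a contradiction.
\end{proof}

Any abacus with $e$ runners turns tuples into partitions: number all its positions consecutively, in increasing order, so that the beads form a $\beta$-set. This numbering does not depend on the tuple, and the runners become the residue classes modulo $e$.

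Now \emph{slide} runner $k$ by varying $b_k$ continuously. The partition attached to a tuple changes only when runner $k$ passes another runner $j$, and then two adjacent residue classes are interchanged. Call the passage \emph{safe} for a set of tuples if, at that moment, one of the two runners has a bead wherever the other has one, in each of the tuples. The number $n=|b_j-b_k|/e$ of unmatched beads is then the same for each tuple. By \eqref{E:sl2}, a safe passage is effected on all these tuples by one operator $e_i^{(n)}$ and undone by $f_i^{(n)}$, or the other way round.

Call an $e$-core \emph{$w$-large} if $b_k-b_{k-1}\equiv1\pmod e$ and $d_k\geq 2w$ for $1\le k<e$. Its blocks of weight at most $w$ are Rouquier blocks. So $G=H$ on these blocks, by \cite{LM} or \cite[Theorem 3.6(1)]{Tan}.

\begin{prop}\label{P:transport}
Let $w$ be the $e$-weight of $\mu$. There are a $w$-large core $\hat\kappa$, products $E$ and $F$ of divided powers of the $e_i$ and $f_i$, and a Laurent polynomial $h(v)$ with $h(1)>0$, such that
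$$E\,H(\hat\nu)=H(\nu),\qquad F\,H(\nu)=h(v)H(\hat\nu)\qquad(\nu\in\mathcal N).$$
Here $\hat\nu$ has $e$-core $\hat\kappa$. Its non-empty components are the non-empty $\nu^k$ with $k$ not critical for $\mu$, placed on runners which do not depend on $\nu$.
\end{prop}

\begin{proof}
Say that a runner is \emph{flush at $x$} if its beads are exactly its positions less than $x$. We treat the critical indices $k$ in order of increasing width. Each time we make runner $k-1$ flush at $L_{k-1}$ and runner $k$ flush at $R_k$, and leave all other runners unchanged.

Consider the step for $k$, and a runner $j\neq k-1,k$ meeting its rows. Either runner $j$ is empty in all rows $u\geq0$ in every term, or it is full in all rows $u<N$ in every term. This follows from (A2) if $j$ has already been made flush, and from Lemma \ref{L:cover} otherwise. Runner $k$ is full in rows $u<0$ and empty in rows $u\geq N$. So we can slide it to the left across the rows, by safe passages, until it is next to runner $k-1$.

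Comparing \eqref{E:rect} with \eqref{E:sl2}, we see that the resulting vector is $e_i^{(r_k)}Y$ for some $i$. Here $Y$ is obtained by replacing the factor \eqref{E:rect} by the single arrangement with all $N$ beads on runner $k$. Applying $f_i^{(r_k)}$ gives $Y$ times a quantum binomial coefficient. We now slide runner $k$ of $Y$ back; the passages are safe for the same reason as before. This completes the step.

After all the steps, each runner $j$ outside the ordinary clusters is flush at some $x\in\{L_j,R_j\}$, which we take as its new $b_j$. Let $[s,t]$ be an ordinary cluster. By (A2), either $x<L_s+e$ or $x>R_t-e$, and the second holds if $s=0$ and $\mu^0\neq\emptyset$. Renumber the runners so that the $b_j$ increase. Then each ordinary cluster remains an interval, and runner $0$ remains first if $\mu^0\neq\emptyset$. Hence the vector obtained from $H(\nu)$ is $H(\hat\nu)$ on the new abacus. Its terms have no inversions, by these inequalities and Lemma \ref{L:ord}.

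Finally, slide runner $e-1$ far to the right, then runner $e-2$ less far, and so on, until the abacus is a translate of that of a $w$-large core. No inversion is created, so all passages are safe. Composing all the operators in the two directions gives $E$ and $F$, and $h(v)$ is the product of the quantum binomial coefficients.
\end{proof}

\begin{cor}\label{C:suff}
We have $G(\nu)=H(\nu)$ for all $\nu\in\mathcal N$. In particular, $G(\mu)=H(\mu)$ for every admissible $\mu$.
\end{cor}

\begin{proof}
The vector $H(\nu)=E\,G(\hat\nu)$ is bar-invariant and lies in $\nu+\sum v\mathbb Z[v]\lambda$.
\end{proof}

\section{Necessity}

In this section we show that $\mu$ is admissible whenever $d^l_{\lambda\mu}=C_{\lambda\mu}$ for all $\lambda$, in any one characteristic $l\geq0$. We extract three combinatorial properties of $\mu$, and show that they force (A1) and (A2).

\subsection{Symmetric functions}
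Given an abacus, take an alphabet $A_k$ for each runner, and put $A_k=0$ for other $k$. Let $s_\alpha$ and $\pp_n$ denote Schur functions and power sums, and let $f^\perp$ be the adjoint of multiplication by $f$ (see \cite[Chapter I]{Mac}). In plethystic notation, set $\bs_\lambda=\prod_ks_{\lambda^k}[A_k]$ and
$$X_\mu=\prod_ks_{\mu^k}[A_k-A_{k-1}]=\sum_\lambda(-1)^{\delta(\lambda,\mu)}C_{\lambda\mu}\bs_\lambda .$$
The \emph{support} of a function is the set of $\lambda$ such that $\bs_\lambda$ occurs in it.

Suppose that $\sigma$ arises from $\lambda$ by moving a bead from $x$ to $x-ne$, passing $m$ beads of the same runner. Put $D_{n,x}\bs_\lambda=(-1)^m\bs_\sigma$ and $U_{n,x}\bs_\sigma=(-1)^m\bs_\lambda$. These operators give $0$ when the move is impossible. They are the usual matrix units acting on semi-infinite wedges. So, with $\chi_\lambda$ the indicator function of the beads of $\lambda$,
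\begin{equation}\label{E:comm}
[D_{n,y},U_{n,x}]\,\bs_\lambda=\delta_{xy}\bigl(\chi_\lambda(x-ne)-\chi_\lambda(x)\bigr)\bs_\lambda .
\end{equation}
Define
$$B_n=\sum_xD_{n,x},\qquad V_\beta=s_\beta\Bigl[\sum_kA_k\Bigr]^\perp,\qquad J=\sum_{n\geq1}\sum_{x<y}U_{n,x}D_{n,y},$$
where in $J$ the positions $x$ and $y$ lie on different runners. By the Murnaghan--Nakayama rule, $B_n=\sum_k\pp_n[A_k]^\perp$. This is a derivation which kills every symmetric function of $A_k-A_{k-1}$ when $k-1$ and $k$ index runners. Also $V_\beta$ is obtained from $s_\beta$ by substituting $B_n$ for $\pp_n$. Hence, if the first runner is numbered $0$,
\begin{equation}\label{E:V}
V_\beta X_\mu=\sum_\alpha c^{\mu^0}_{\alpha\beta}X_{(\alpha,\mu^1,\mu^2,\dots)} .
\end{equation}

\begin{lem}\label{L:rigid}
Suppose that the support of $Y$ lies in $\supp(\mu)$, and that $V_\beta Y=0$ whenever $|\beta|>|\mu^0|$. Then $Y$ is a scalar multiple of $X_\mu$.
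\end{lem}

\begin{proof}
Each $X_\nu$ is $\bs_\nu$ plus terms $\bs_\lambda$ with $\hgt(\lambda)<\hgt(\nu)$ and $\lambda^0\supseteq\nu^0$. So we may write $Y=\sum z_\nu X_\nu$; consider the $\nu$ with $z_\nu\neq0$. If $|\nu^0|$ is greatest, then $V_{\nu^0}Y\neq0$ by \eqref{E:V}, so $|\nu^0|\le|\mu^0|$. If $|\nu^0|$ is least, and $\hgt(\nu)$ is greatest for the given $\nu^0$, then $\bs_\nu$ occurs in $Y$, so $\nu^0\supseteq\mu^0$. Thus $\nu^0=\mu^0$ for all these $\nu$.

The part of $X_\nu$ of least height is $\pm s_{\mu^0}[A_0]\prod_{k\geq1}s_{(\nu^k)'}[A_{k-1}]$, and its height is $\hgt(\nu)-\sum_{k\geq1}|\mu^k|$. These parts are linearly independent, and so are the parts $\bs_\nu$ of greatest height. Comparing with the least and greatest heights in $\supp(\mu)$, we get $\hgt(\nu)=\hgt(\mu)$ for all these $\nu$. Then $\nu\in\supp(\mu)$, and so $\nu=\mu$.
\end{proof}

\begin{Def}
A \emph{system} is an abacus together with a tuple $\mu$ whose first component is empty, such that:
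\begin{enumerate}
\item[(S1)] every removable node of $\mu^k$ has position greater than $b_{k-1}+r_{k-1}e$;
\item[(S2)] the parity of $\inv(\lambda)$ is constant on $\supp(\mu)$;
\item[(S3)] the support of $JX_\mu$ lies in $\supp(\mu)$.
\end{enumerate}
The number of runners is arbitrary, and the $b_k$ need not increase.
\end{Def}

\begin{prop}\label{P:system}
Let $\mu$ be a partition with $d^l_{\lambda\mu}=C_{\lambda\mu}$ for all $\lambda$. Add to its abacus a runner $-1$, with $b_{-1}$ a sufficiently negative non-integer and $\mu^{-1}=\emptyset$. The result is a system.
\end{prop}

\begin{proof}
Let $k\geq1$, let $x$ be the position of a removable node of $\mu^k$, and put $x'=b_{k-1}+r_{k-1}e$. Then $\mu-x+x'\in\supp(\mu)$, so this partition is dominated by $\mu$. Hence $x>x'$. This gives (S1), the case $k=0$ being trivial.

Write $\mu=\rho\cup\pi^e$ with $\rho$ $e$-regular. We claim that $|\pi|\le|\mu^0|$. A part $i>0$ of $\mu$ of multiplicity $m\geq e$ gives a run of $m$ consecutive beads, preceded by exactly $i$ gaps. Suppose that one of these gaps lies on a runner $k\geq1$. Then $\mu^k$ has a removable node at a position $x$ no later than the $e$-th bead of the run. The run therefore contains a bead of runner $k-1$ beyond $x-e$, contrary to (S1). So all $i$ gaps lie on runner $0$, and $\mu^0$ has at least $\lfloor m/e\rfloor$ parts equal to $i$. This proves the claim.

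Identify each partition $\lambda$, and the class of $\Delta^\lambda$, with $s_\lambda$. In characteristic $0$, (F4) says that $[L^{\rho\cup\pi^e}]=(-1)^{(e-1)|\pi|}[L^\rho]\,(s_\pi\circ\pp_e)$; the sign comes from our conjugate labelling. The $P_0^\nu$ form the basis dual to the $[L^\nu]$. Hence $W_\beta=(-1)^{(e-1)|\beta|}(s_\beta\circ\pp_e)^\perp$ satisfies
\begin{equation}\label{E:W}
W_\beta P_0^{\mu}=\sum_\alpha c^\pi_{\alpha\beta}P_0^{\rho\cup\alpha^e}.
\end{equation}

For partitions with the same $e$-core as $\mu$, let $\iota(\lambda)=(-1)^{\inv(\lambda)+\hgt(\lambda)}\bs_\lambda$. Suppose that $\sigma$ arises from $\lambda$ by moving a bead of runner $k$ from $x$ to $x-ne$. Between these positions, let there be $m$ beads on runner $k$, $m_-$ beads on runners $j<k$, and $m_+$ gaps on runners $j>k$. Then
$$\leg(\lambda,\sigma)=m+m_-+n(e-1-k)-m_+,\qquad\inv(\lambda)-\inv(\sigma)=m_-+m_+ .$$
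It follows that $\iota$ carries $(-1)^{n(e-1)}\pp_{ne}^\perp$ to $B_n$, and hence $W_\beta$ to $V_\beta$.

It also follows that the sum in Theorem \ref{T:Jantzen}, taken for a partition $\nu$ with this core, is up to sign the coefficient of $\bs_\lambda$ in $J\iota(P_0^\nu)$. Here the terms with $x$ and $y$ on one runner cancel in pairs, because interchanging the destinations of the two beads reverses the sign (compare the proof of \cite[Corollary 5.6]{Tan}). So $J$ does not enlarge the support of $\iota(P_0^\nu)$, nor that of a sum of such functions.

By (F2), the support of $\iota(P_0^\mu)$ lies in $\supp(\mu)$. By \eqref{E:W} and Lemma \ref{L:rigid}, $X_\mu=\varepsilon\,\iota(P_0^\mu)$ with $\varepsilon=(-1)^{\inv(\mu)+\hgt(\mu)}$. Hence
\begin{equation}\label{E:VW}
V_\beta X_\mu=\varepsilon\,\iota(W_\beta P_0^\mu)\quad\text{for all }\beta.
\end{equation}
Compare the signs of the coefficients on the two sides, using \eqref{E:V} and \eqref{E:W}. We find that $\inv(\lambda)\equiv\inv(\mu)\pmod2$ on the support of each $V_\beta X_\mu$.

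On the enlarged abacus, the function attached to $\mu$ is $X^+=\sum_\beta s_\beta[-A_{-1}]\,V_\beta X_\mu$. Runner $-1$ takes part in no inversions, so (S2) holds.

For (S3), split $J$ into three parts. The terms not involving runner $-1$ do not enlarge the support of $X^+$, by \eqref{E:VW}. The terms with $y$ on runner $-1$ kill $X^+$. Since $B_nX^+=0$ on the enlarged abacus, the terms with $x$ on runner $-1$ give
$$\sum_n\pp_n[A_{-1}]\sum_{k\geq0}\pp_n[A_k]^\perp X^+=-\sum_n\pp_n[A_{-1}]\,\pp_n[A_{-1}]^\perp X^+ .$$
The last operator multiplies $\bs_\lambda$ by $-|\lambda^{-1}|$. This proves (S3).
\end{proof}

\subsection{Distinct clusters}
For a cluster $I$ of a system, let $X_I$ be the corresponding factor of $X_\mu$. The first component of $\mu$ on $I$ is empty, so $B_nX_I=0$ for all $n$.

\begin{lem}\label{L:cluster}
Each cluster of a system is itself a system. Moreover, if $I'$ is a cluster, $j\notin I'$ and $z\in\{L_j,R_j\}$, then
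\begin{equation}\label{E:probe}
\sum_{y>z}D_{1,y}X_{I'}=0=\sum_{y<z}D_{1,y}X_{I'} .
\end{equation}
\end{lem}

\begin{proof}
The total size on each cluster is constant on $\supp(\mu)$. Let $I\neq I'$ be clusters. By (S3), the part of $JX_\mu$ in which $I$ gains $n$ nodes and $I'$ loses $n$ nodes is zero. That is,
\begin{equation}\label{E:cross}
\sum_{x<y}U_{n,x}X_I\otimes D_{n,y}X_{I'}=0,
\end{equation}
where $x$ lies on a runner of $I$ and $y$ on a runner of $I'$.

Let $j\in I$. By Lemma \ref{L:range}, some $\tau$ in the support of $X_I$ has an addable node at $z$. The tuple $\tau+z$ has too long a first row or column on runner $j$ to occur in $U_{1,x}X_I$ for any $x\neq z$. Its coefficient in \eqref{E:cross} gives the first equation in \eqref{E:probe}. The second follows from $B_1X_{I'}=0$.

Each cluster clearly inherits (S1). It inherits (S3) because the part of $JX_\mu$ with unchanged cluster sizes is $\sum_I(JX_I)\prod_{I'\neq I}X_{I'}$. For (S2), it suffices to show that the number of inversions between $I$ and $I'$ is constant on $\supp(\mu)$.

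Fix $\tau$ in the support of $X_I$. Apply $B_n$ to the first factor of \eqref{E:cross}, use \eqref{E:comm}, and take the coefficient of $\bs_\tau$. The sum over $x$ telescopes, and we obtain
\begin{equation}\label{E:gamma}
\sum_y\gamma_n(y)\,D_{n,y}X_{I'}=0,
\end{equation}
where $\gamma_n(y)$ is the number of gaps of $\tau$ in $(y-ne,y)$.

For a tuple $\tau'$ on $I'$, let $\phi(\tau,\tau')$ count the pairs formed by a gap of $\tau$ and a later bead of $\tau'$. Let $\Phi$ be the operator multiplying $\bs_{\tau'}$ by $\phi(\tau,\tau')$. Then $[D_{n,y},\Phi]=\gamma_n(y)D_{n,y}$, so \eqref{E:gamma} says that $B_n\Phi X_{I'}=0$ for all $n$. By Lemma \ref{L:rigid}, $\Phi X_{I'}$ is a multiple of $X_{I'}$. So, on the supports, $\phi(\tau,\tau')$ does not depend on $\tau'$. In the same way, $\phi(\tau',\tau)$ does not depend on $\tau$.

Adding a node to $\tau'$ increases $\phi(\tau,\tau')+\phi(\tau',\tau)$ by $|I|$, and adding one to $\tau$ increases it by $|I'|$. So this sum is constant on the supports, and hence so are both summands. One of them is the number of inversions between $I$ and $I'$.
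\end{proof}

\begin{lem}\label{L:zone}
In a system, suppose that $\mu^k\neq\emptyset$, and that $k$ is critical or $r_{k-1}+g_k+r_{k+1}\le d_k+1$. Then (A2) holds for $k$.
\end{lem}

\begin{proof}
Let $z\in\{L_j,R_j\}$, with $j$ outside the cluster of $k$, and work inside this cluster. For a tuple $\sigma$, let $Q(\sigma)$ be the set of positions $x$ such that $\sigma+x$ lies in the support. By \eqref{E:probe}, $Q(\sigma)$ cannot have exactly one element on a given side of $z$.

Write $\nu=\mu^k$, $r=r_k$, $c=c_k$ and $d=d_k$. We take $\sigma^i=(\mu^{i+1})'$ for $i<k-1$ and $\sigma^i=\mu^i$ for $i>k$, and specify only $(\sigma^{k-1},\sigma^k)$. The total sizes on the runners $i<k-1$, and on the runners $i>k$, are then already as large as the support allows. So $\tau=\sigma+x$ lies in the support exactly when $x$ is on runner $k-1$ or $k$ and $c^\nu_{(\tau^{k-1})'\tau^k}\neq0$.

Suppose first that $\nu=(r^c)$. For $1-c\le u\le r-1$, choose $\alpha\subseteq\nu$ with a removable node at $b_k+ue$. Let $\sigma^k$ be $\alpha$ without this node, and let $(\sigma^{k-1})'$ be the complement of $\alpha$ in $\nu$. Then
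$$Q(\sigma)=\{b_{k-1}+(u+c-r)e,\ b_k+ue\},$$
and $z$ does not lie between these two points. If $k$ is critical, these intervals are the rows which make up $Z_k$. If $r=1$ and $k$ is not critical, then $c\le d$. The intervals then have length greater than $e$, and they cover $Z_k=(b_{k-1},b_k)$.

It remains to treat non-critical $k$ with $r\geq2$. Let $\nu^-$ be $\nu$ without the last node of its last column, and put $u=r-\nu'_r$. The choices $(\emptyset,\nu^-)$ and $((\nu^-)',\emptyset)$ give $Q(\sigma)=\{b_{k-1},b_k+ue\}$ and $Q(\sigma)=\{b_{k-1}-ue,b_k\}$. Since $2\nu'_r\le g_k\le d+1$, we have $b_{k-1}-ue<b_k+ue$. So $z\notin(b_{k-1},b_k)$.

Let $\bar\nu$ be $\nu$ without its first row, and note that $c-1\le d$. For the choice $(\bar\nu',(r-1))$, the set $Q(\sigma)$ contains $b_k+(r-1)e$, and its other elements are less than $b_k$. For the choice $((1^{r-1}),\bar\nu)$, it contains $b_{k-1}-(r-1)e$, and its other elements exceed $b_{k-1}$. This excludes $z$ from the rest of $Z_k$.
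\end{proof}

\subsection{A single cluster}
Consider a system which consists of one cluster $[0,t]$, with $t\geq1$. Put $p_k=b_k+r_ke$, so that the last bead of $\mu$ on runner $k$ is at $p_k-e$. Applying (S1) to the last row of $\mu^k$ gives
\begin{equation}\label{E:p}
p_{k-1}+c_ke<p_k\qquad(1\le k\le t).
\end{equation}
By Lemma \ref{L:range}, throughout $\supp(\mu)$ the beads on runners $j<k$ therefore lie before $p_k-e$.

To \emph{peel} the system is to delete the first row of $\mu^t$ and replace $b_t$ by $b_t-e$. This deletes the bead at $p_t-e$ and changes nothing else in the display.

\begin{lem}\label{L:peel}
Peeling yields a system.
\end{lem}

\begin{proof}
Let $\bar\mu$ be the new tuple and $z=p_t-e$. No element of $\supp(\mu)$ has a bead beyond $z$. If $\alpha_1=\mu^t_1$, then deleting the first rows of $\mu^t$ and $\alpha$ does not change $s_{\mu^t/\alpha}$. So $X_{\bar\mu}$ is obtained from $X_\mu$ by keeping the terms with a bead at $z$ and deleting that bead. This preserves inversions, so (S2) holds. Condition (S1) is clear.

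When $U_{n,x}D_{n,y}$ with $x<y$ is applied to a term of $X_\mu$, both new beads lie before $y\le z$. So the result has a bead at $z$ only if that bead was already present and was not moved. Hence $JX_{\bar\mu}$ is obtained from $JX_\mu$ by the same operation, and (S3) follows.
\end{proof}

\begin{prop}\label{P:A1}
Either $t=1$ and $1$ is critical, or
\begin{equation}\label{E:sep}
r_{k-1}+g_k+r_{k+1}\le d_k+1\qquad(1\le k\le t).
\end{equation}
\end{prop}

\begin{proof}
We use induction on $\sum|\mu^k|$. For a node addable to $\sigma$ at position $x$ on runner $k$, call $\inv(\sigma+x)-\inv(\sigma)$ its \emph{cost}. This is the number of beads on runners $j<k$, plus the number of gaps on runners $j>k$, in the interval $(x-e,x)$. By (S2), if $\sigma+x$ and $\sigma+x'$ both lie in $\supp(\mu)$, then the two costs have the same parity.

Put $p=p_{t-1}$, and let $y=b_t-c_te$ be the first gap of $\mu$ on runner $t$. Let $x$ be any removable node of $\mu^t$, and $\sigma=\mu-x$. Then $x>p$ by (S1), so $x$ has cost $0$. Also $\sigma+p\in\supp(\mu)$, and no bead of a runner $j<t-1$ lies in $(p-e,p)$. Hence the position $z$ of runner $t$ in $(p-e,p)$ is a bead of $\sigma$. By (S1), the beads of $\mu$ on runner $t$ beyond $y$ all exceed $p$. So $z<y$ or $z=x-e$. As this holds for every $x$, either $y>p$, or $\mu^t$ is a rectangle whose removable node lies in $(p,p+e)$. If that rectangle is a column, then $y>p-e$. So one of the following holds.
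\begin{enumerate}
\item[(I)] $y>p-e$; equivalently, $r_{t-1}+c_t\le d_t+1$.
\item[(II)] $\mu^t$ is a rectangle with $r_t\geq2$, whose removable node lies in $(p,p+e)$.
\end{enumerate}

If $t\geq2$, peeling $c_t$ times gives a system $\mu^\flat$ with clusters $[0,t-1]$ and $\{t\}$, in which $L_t=R_t=y$. By Lemma \ref{L:cluster} and induction, one of the following holds.
\begin{enumerate}
\item[(i)] $t=2$, and $1$ is critical for $\mu^\flat$.
\item[(ii)] $\mu^\flat$ has no critical index, and it satisfies \eqref{E:sep} for $1\le k\le t-1$.
\end{enumerate}
In case (i), let $x_1=b_1-c_1e$ be the position of runner $1$ in row $0$. With $\sigma$ as above, $\sigma+x_1\in\supp(\mu)$. If $y>x_1$, then the cost of $x_1$ is $1$, coming from the bead of runner $0$ in row $0$. This is impossible, so
\begin{equation}\label{E:low}
\text{in case (i),}\qquad y<x_1\le p-2e .
\end{equation}

\smallskip\noindent\textbf{Case (I).} By \eqref{E:low}, either $t=1$ or (ii) holds. So $r_{k-1}+c_k\le d_k+1$ for all $k$, and with \eqref{E:p} this gives $\inv(\mu)=0$. It remains to prove \eqref{E:sep} for $k=t$ and $k=t-1$. If either fails, we construct $\tau\in\supp(\mu)$ with exactly one inversion, contradicting (S2). Note that if $\tau^{k-1}_1+\ell(\tau^k)=d_k+2$, then the last bead of runner $k-1$ exceeds the first gap of runner $k$ by less than $e$. There is then exactly one inversion between these two runners. Components not mentioned below are those of $\mu$.

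Suppose that \eqref{E:sep} fails for $k=t$. Then $i=d_t+2-r_{t-1}-c_t$ satisfies $1\le i\le(\mu^t)'_2$. Remove one node from each of the last $i$ rows of $\mu^t$ of length at least $2$, and add $i$ nodes to the first row of $\mu^{t-1}$. This gives one inversion between runners $t-1$ and $t$. The first gap of runner $t$ has not moved, nor has that of runner $t-1$ if $t\geq2$. So there are no other inversions.

Suppose that $t\geq2$ and \eqref{E:sep} fails for $k=t-1$. By (ii), $i=d_{t-1}+2-r_{t-2}-g_{t-1}$ satisfies $1\le i\le r_t$. Remove a horizontal strip of size $i$ from $\mu^t$. Delete the first column of $\mu^{t-1}$, and then append $i$ parts equal to $1$. Add $c_{t-1}$ nodes to the first row of $\mu^{t-2}$. This gives one inversion between runners $t-2$ and $t-1$. All beads on runners $j<t$ are at positions $\le p-e<y$, so runner $t$ is in no inversion. If $t\geq3$, the first gap of runner $t-2$ has not moved. The first gap of runner $t-1$ exceeds $p_{t-2}-e$, and hence exceeds all beads on runners $j<t-2$. So again there are no other inversions.

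\smallskip\noindent\textbf{Case (II).} If $t=1$, then $p=b_0$, and (II) says that $c_1=r_1+d_1$. So $1$ is critical. We show that $t\geq2$ is impossible. After peeling $c_t-1$ times, we may assume that $\mu^t=(n)$ with $n\geq2$. Its last bead is at $x=y+ne\in(p,p+e)$, and so $y<p-e$.

Suppose that (ii) holds. Then $c_k\le d_k$ for $1\le k\le t-1$, since $c_k=d_k+1$ would make $k$ critical for $\mu^\flat$. Lemma \ref{L:zone}, applied to $\mu^\flat$, gives $y\notin Z_{t-1}$, and so $y<b_{t-1}$. Let
$$\sigma=\bigl((\mu^1)',\dots,(\mu^{t-1})',\emptyset,(n-1)\bigr).$$
Both $\sigma+x$ and $\sigma+b_{t-1}$ lie in $\supp(\mu)$. All beads of $\sigma$ on runners $j<t$ are at positions $\le b_{t-1}-e$, so $x$ has cost $0$. The beads of $\sigma$ on runner $t$ are the positions less than $y$, together with $x-e>b_{t-1}$. So runner $t$ has a gap in $(b_{t-1}-e,b_{t-1})$, and $b_{t-1}$ has cost $1$. This is a contradiction.

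Suppose that (i) holds. We use the rows of the critical index $1$ of $\mu^\flat$, with $N=r_1+c_1$. The position $p$ lies in row $N$, so $(y,y+e)$ meets runner $1$ in row $N-n+1$. By \eqref{E:low}, $N-n+1\le0$. The same interval therefore meets runner $0$ in a row $\le1$. By \eqref{E:rect}, some $(\tau^0,\tau^1)$ in the support for the cluster $[0,1]$ of $\mu^\flat$ has a bead at that position of runner $0$. Let the first gap of $\tau^1$ be in row $u$, so that $0\le u\le N-1$. Put
$$\sigma=(\tau^0,\ \tau^1\cup(1^{n-1}),\ \emptyset).$$
On runner $1$, this tuple has its first gap $x'$ in row $u-n+1$, and has beads in rows $u-n+2,\dots,u$. Both $\sigma+(y+e)$ and $\sigma+x'$ lie in $\supp(\mu)$.

Since $u-n+2\le N-n+1\le u$, runners $0$ and $1$ both have beads in $(y,y+e)$. So $y+e$ has cost $2$. On the other hand, $u-n+1\le N-n<0$. So $x'<y$, and runner $0$ has a bead in the row of $x'$. Thus $x'$ has cost $1$, which is again a contradiction.
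\end{proof}

\begin{cor}\label{C:nec}
If $d^l_{\lambda\mu}=C_{\lambda\mu}$ for all $\lambda$, then $\mu$ is admissible.
\end{cor}

\begin{proof}
Form the system of Proposition \ref{P:system}. Lemma \ref{L:cluster} and Proposition \ref{P:A1} show that each $k$ with $\mu^k\neq\emptyset$ satisfies the hypothesis of Lemma \ref{L:zone}. This gives (A1), and that lemma gives (A2). Since $b_{-1}$ is very negative, $0$ is not critical, and replacing $b_{-1}$ by $-\infty$ does not affect (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Corollary \ref{C:suff} shows that (a) implies (b). By (F1), (b) implies (c). Corollary \ref{C:nec} shows that (c) implies (a).
\end{proof}

\section{$q$-Schur algebras}

In this section $l>0$, and all operators are specialised at $v=1$. We begin with Rouquier blocks. Step 1 below is in the spirit of \cite{JLM,Tan}, and Step 4 adapts Turner's `walk along the abacus' \cite[Chapters VI and VII]{Turner}. For truncation and Ringel duality of quasi-hereditary algebras, see \cite[Appendix]{Donkin}, and \cite[\S4]{Rouquier} for the versions over a commutative ring.

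\begin{prop}\label{P:Rouq}
Let $\mu$ have $e$-weight $w$ and a $w$-large $e$-core $\kappa$. Then
$$P_l^\mu=\sum_\nu\Bigl(\prod_k\bar d^{\,l}_{\nu^k\mu^k}\Bigr)P_0^\nu,$$
where $\nu$ runs over the partitions with $e$-core $\kappa$.
\end{prop}

\begin{proof}
Let $\alpha^{[k]}$ be the partition with $e$-core $\kappa$ which has $\alpha$ on runner $k$ and $\emptyset$ elsewhere. Note that $\alpha^{[0]}=\kappa\cup\alpha^e$, and that $P_0^\nu=\sum_\lambda C_{\lambda\nu}\lambda$ in the blocks concerned.

\smallskip\noindent\textbf{Step 1.} \emph{We have $P_l^\mu=\sum d^l_{\nu\mu}P_0^\nu$, summed over the $\nu$ with $\nu^k\trianglelefteq\mu^k$ for all $k$.}

Every partition in the block of $(\mu^0)^{[0]}$ which is dominated by it has the form $\alpha^{[0]}$ with $\alpha\trianglelefteq\mu^0$. Also $P_0^{\alpha^{[0]}}=\alpha^{[0]}$. So the claim holds for $(\mu^0)^{[0]}$.

For $k\geq1$ there is a product $F_{k,n}$ of divided powers which sends $P_0^\nu$ to the sum of the $P_0^\xi$, where $\xi$ is obtained by adding a vertical strip of size $n$ to $\nu^k$. This holds as long as the weight stays at most $w$; see \cite[Lemma 3.1]{CT1} and \cite[Proposition 4.4]{Tan}. Apply $F_{k,n}$ to $P_l^{(\mu^0)^{[0]}}$ once for each column of each $\mu^k$ with $k\geq1$, taking $n$ to be the length of the column. We obtain an $l$-projective combination of the $P_0^\nu$ with $\nu^k\trianglelefteq\mu^k$ for all $k$, in which $P_0^\mu$ occurs. By (F2), $P_l^\mu$ is a combination of these $P_0^\nu$. The coefficients are the $d^l_{\nu\mu}$, because $C_{\nu\xi}=\delta_{\nu\xi}$ when $\hgt(\nu)=\hgt(\xi)$.

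\smallskip\noindent\textbf{Step 2.} \emph{Reduction to one runner.}

The component on runner $k$ affects the $\beta$-set only within $[b_k-we,\,b_k+we)$, and these intervals are disjoint. If $|\nu^k|=|\mu^k|$ for all $k$, we may therefore apply (F5) between the intervals. This gives $d^l_{\nu\mu}=\prod_kd^l_{(\nu^k)^{[k]}(\mu^k)^{[k]}}$. As $\kappa$ is also large for all smaller weights, it suffices to show that $d^l_{\alpha^{[k]}\beta^{[k]}}=\bar d^{\,l}_{\alpha\beta}$ when $|\alpha|=|\beta|=w$.

We may assume that $\mathbb F$ is algebraically closed. Let $\mathcal O$ be a complete discrete valuation ring with residue field $\mathbb F$ and fraction field $K$ of characteristic $0$, containing a primitive $e$-th root of unity which lifts $q$. Consider the block of core $\kappa$ and weight $w$ over $\mathcal O$, with this root of unity as parameter. Write $\lambda\preceq\nu$ if $\hgt(\lambda)<\hgt(\nu)$, or if $\lambda^j\trianglelefteq\nu^j$ for all $j$. By Step 1, $d^l_{\lambda\nu}\neq0$ implies $\lambda\preceq\nu$. So the opposite of $\preceq$ is a highest weight order on the block.

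The set $\Gamma_k=\{\alpha^{[k]}\mid|\alpha|=w\}$ is convex in this order. Let $\mathcal A_k$ be the corresponding split quasi-hereditary subquotient algebra: we first restrict to the labels which lie in $\Gamma_k$ or have height greater than $kw$, and then truncate by an idempotent to $\Gamma_k$. By the formula for $P_0^\nu$, the algebra $K\mathcal A_k$ is split semisimple. We prove that $\mathbb F\mathcal A_k$ and $\mathcal S(w,w)$ have equivalent highest weight categories, with $\alpha^{[k]}$ corresponding to $\alpha$. This gives the required equality.

\smallskip\noindent\textbf{Step 3.} \emph{The case $k=0$.}

The module $L^\kappa=\Delta^\kappa$ has the same character over $K$ and over $\mathbb F$. Applying (F4) over both fields shows that the entries of the adjustment matrix on $\Gamma_0$ are the $\bar d^{\,l}_{\alpha\beta}$. By Step 1, $\mathbb F\mathcal A_0$ and $\mathcal S(w,w)$ have the same decomposition matrix, and hence the same Cartan matrix.

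Consider the functor $M\mapsto L^\kappa\otimes M^{\mathrm{Fr}}$ on classical polynomial modules of degree $w$. By (F4) it is exact and fully faithful, and it takes the simple module labelled by $\alpha$ to $L^{\alpha^{[0]}}$. All composition factors of its values have labels in $\Gamma_0$, so it remains fully faithful after truncation to $\mathbb F\mathcal A_0$. The image of an indecomposable projective module thus has a simple head. It has the same length as the projective cover of that head, so it is projective. Hence the functor is an equivalence. It respects labels and orders, and so respects standard modules.

\smallskip\noindent\textbf{Step 4.} \emph{From $k-1$ to $k$.}

Let $k\geq1$, and let $T$ be the direct sum over $\mathcal O$ of the indecomposable projective modules labelled by $\Gamma_k$. These labels are $e$-regular, so the summands are summands of tensor space and are tilting modules. By Step 1, the Weyl factors of $T$ have heights between $(k-1)w$ and $kw$. Those of height $kw$ have labels in $\Gamma_k$. Those of height $(k-1)w$ have labels in $\Gamma_{k-1}$, and each summand has such a factor. Since $|\Gamma_k|=|\Gamma_{k-1}|$, the summands of $T$ are exactly the indecomposable tilting modules whose highest weights are labelled by $\Gamma_{k-1}$.

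Thus the quotient of $T$ formed by its Weyl factors of height $kw$ gives a projective generator for $\mathcal A_k$, while the truncation of $T$ to $\Gamma_{k-1}$ is a full tilting module for $\mathcal A_{k-1}$. We obtain algebra homomorphisms
$$\mathcal B\longleftarrow\operatorname{End}(T)\longrightarrow\mathcal B',$$
where $\mathcal B$ is Morita equivalent to $\mathcal A_k$ and $\mathcal B'$ is a Ringel dual of $\mathcal A_{k-1}$. The first is surjective because $T$ is projective, and the second because $T$ is tilting.

By Step 1, the indecomposable summands of $KT$ are the projective modules labelled by $\Gamma_k$. So $\operatorname{End}(KT)$ has $|\Gamma_k|$ simple modules. Both $\mathcal B$ and $\mathcal B'$ are $\mathcal O$-free, and over $K$ both are semisimple with $|\Gamma_k|$ simple modules. Therefore both kernels equal $\operatorname{End}(T)\cap\operatorname{rad}\operatorname{End}(KT)$, and $\mathcal B\cong\mathcal B'$.

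The only terms of $P_0^{\alpha^{[k]}}$ in $\Gamma_k$ and $\Gamma_{k-1}$ are $\alpha^{[k]}$ and $(\alpha')^{[k-1]}$. So the isomorphism matches these two labels over $K$. It also matches them over $\mathbb F$, because both decomposition matrices are unitriangular. Conjugation reverses the dominance order, so the orders correspond as well. By induction and (F6), the claim of Step 2 holds for $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
By Corollary \ref{C:nec}, we may assume that $\mu$ is admissible. By part (1), we must then decide when $P_l^\mu=P_0^\mu$. By (F2), this happens exactly when $P_0^\mu$ is $l$-projective.

Proposition \ref{P:transport}, used in characteristic $0$ so that $\mathcal N=\{\mu\}$, gives $EP_0^{\hat\mu}=P_0^\mu$ and $FP_0^\mu=h(1)P_0^{\hat\mu}$. The $P_l^\nu$ form a $\mathbb Z$-basis of the span of the partitions, so an integral vector is $l$-projective as soon as a positive multiple of it is. By (F3), $P_0^\mu$ is therefore $l$-projective if and only if $P_0^{\hat\mu}$ is. By Proposition \ref{P:Rouq} and \eqref{E:Carter}, this holds if and only if all components of $\hat\mu$ are $l$-Carter.
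\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Use Proposition \ref{P:transport} with $\mathcal N=\{\nu\mid a^l_{\nu\mu}\neq0\}$. By Corollary \ref{C:suff}, $EP_0^{\hat\nu}=P_0^\nu$ and $FP_0^\nu=h(1)P_0^{\hat\nu}$ for $\nu\in\mathcal N$. By Proposition \ref{P:Rouq}, $P_l^{\hat\mu}=\sum a^l_{\nu\mu}P_0^{\hat\nu}$. Since $\nu^k\trianglelefteq\mu^k$ for all $k$, the partitions $\mu$ and $\hat\mu$ are lexicographically largest among the $\nu$ and the $\hat\nu$ respectively.

The vector $EP_l^{\hat\mu}=\sum a^l_{\nu\mu}P_0^\nu$ is $l$-projective. So by (F2), $P_l^\mu=\sum_{\nu\in\mathcal N}m_\nu P_0^\nu$ with $m_\mu=1$ and $m_\nu\le a^l_{\nu\mu}$. Then $h(1)^{-1}FP_l^\mu=\sum m_\nu P_0^{\hat\nu}$ is $l$-projective, and (F2) gives $a^l_{\nu\mu}\le m_\nu$. Hence $P_l^\mu=\sum a^l_{\nu\mu}P_0^\nu$. Taking the coefficient of $\lambda$ completes the proof.
\end{proof}

\end{document}
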